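\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\cy}{\mathscr{Y}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\na}{\mathbb{A}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Genus-zero $G$-covers and Belyi's theorem]{Genus-Zero $G$-Covers and Belyi's Theorem in Higher Dimension}
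\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite subscheme of the moduli space of smooth pointed curves over $\overline{\nq}$, of embedding dimension at most $d$, lies in the image of a single connected component of the moduli space of $G$-covers of the line with $d+3$ branch points, for some finite group $G$. Here $d\geq1$, and the number $d+3$ is optimal. This extends Belyi's theorem to Artin rings. It shows that a $d$-dimensional family of curves can be matched, to any order at any finite set of points, by a $d$-dimensional Hurwitz family. We then prove that a variety with ample cotangent bundle which is dominated by a finite \'etale cover of some $\M_{g,n}$ is dominated by a moduli space of genus-zero $G$-covers of its own dimension. It follows that covers of all the $\M_{g,n}$ dominate every $d$-fold over $\overline{\nq}$ if and only if covers of $\M_{0,d+3}$ alone do so. Whether they do remains open.
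\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much algebraic geometry can be reached from the moduli spaces $\Mb^G_{g,n}$ of pointed admissible $G$-covers, which Jarvis, Kaufmann and Kimura introduced in \cite{JKK}, building on \cite{ACV}. There are two reasons for asking, and each leads to a precise question.

The first reason comes from Gromov-Witten theory. One motivation of \cite{JKK} is Costello's theorem \cite{Cos} that the invariants of a variety in all genera are determined by the genus-zero invariants of its symmetric products. The geometry behind it is that a $G$-cover $E\to\np^1$ and a subgroup $H\subseteq G$ produce a curve $E/H$, whose genus can be arbitrary. This defines morphisms from components of $\M^G_{0,m}$ to $\M_{g,n}$, which we call \emph{source morphisms}. Some of them are dominant. At the other extreme, Belyi's theorem \cite{Be} says that every point of $\M_{g,n}(\overline{\nq})$ is the image of a component of some $\M^G_{0,3}$. It is natural to ask about the dimensions in between.

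\begin{quest}\label{qu:one}
Is every irreducible $d$-dimensional subvariety of $\M_{g,n}$ defined over $\overline{\nq}$ the closure of the image of a component of some $\M^G_{0,d+3}$ under a source morphism?
\end{quest}

The second reason concerns the moduli spaces as abstract varieties. By Belyi's theorem, every curve over $\overline{\nq}$ is birational to a finite \'etale cover of $\M_{0,4}$, and Diaz, Donagi and Harbater \cite{DDH} showed that every such curve is a Hurwitz space. The idea that the spaces $\M_{g,n}$ might play the same role in higher dimension goes back to Grothendieck and to Bogomolov and Husem\"oller \cite{BH}. Braungardt \cite{Bra} verified it for several classes of surfaces which are not of general type. Its weakest form is the following.

\begin{quest}\label{qu:two}
Is every variety over $\overline{\nq}$ dominated by a finite \'etale cover of some $\M_{g,n}$?
\end{quest}

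A positive answer to Question~\ref{qu:one} would give one to Question~\ref{qu:two}, since every $d$-fold is birational to a hypersurface in $\M_{0,d+4}$.

Our first result answers Question~\ref{qu:one} positively to any finite order, at any finite number of points at once.

\begin{thm}\label{thm:A}
Let $d\geq 1$, let $Z$ be a finite $\overline{\nq}$-scheme whose local rings have embedding dimension at most $d$, and let $\xi:Z\to\M_{g,n}$ be a morphism. There are a finite group $G$, a connected component $\cy$ of $\M^G_{0,d+3}$, a source morphism $\varphi:\cy\to\M_{g,n}$ and a morphism $\iota:Z\to\cy$ such that $\varphi\circ\iota\cong\xi$ and the composite $Z\to\cy\to\M_{0,d+3}$ is a closed immersion.
\end{thm}

In particular, a smooth proper curve over a finite $\overline{\nq}$-algebra of embedding dimension $d$ is a cover of the line branched along $d+3$ disjoint sections. Fewer points will not do in the theorem if $\xi$ is injective on a $d$-dimensional tangent space, because $\M^G_{0,m}$ is smooth of dimension $m-3$.

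Our second result shows that the freedom to choose $g$ and $n$ in Question~\ref{qu:two} gives nothing.

\begin{thm}\label{thm:B}
Let $d\geq1$.
\begin{enumerate}
\item\label{B1} Let $X$ be a smooth, projective $d$-fold over $\overline{\nq}$ with ample cotangent bundle. If $X$ is dominated by a finite \'etale cover of some $\M_{g,n}$, then for some $G$ there is a surjective, generically finite morphism from a component of $\Mb^G_{0,d+3}$ to $X$.
\item\label{B2} Question~\ref{qu:two} has a positive answer for all $d$-folds if and only if every $d$-fold over $\overline{\nq}$ is dominated by a component of some $\M^G_{0,d+3}$.
\end{enumerate}
\end{thm}

For surfaces, therefore, Question~\ref{qu:two} is a question about the single space $\M_{0,5}$.

These results fall short of answering either question. Theorem~\ref{thm:A} gives no bound on $G$ as $Z$ grows, so one cannot pass to a limit. It does show that no condition on jets of bounded order can single out the images of source morphisms among all subvarieties.

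Other higher-dimensional forms of Belyi's theorem are due to Paranjape \cite{Pa}, Gonz\'alez-Diez \cite{Go}, and Easton and Vakil \cite{EV}. They concern rigid branch divisors, Lefschetz pencils, and moduli of surfaces, rather than covers of $\M_{g,n}$. Kedlaya \cite{Ke} treats \'etale covers of affine space in positive characteristic, and dominant classes of varieties are discussed in \cite{BB}. For a single curve, Buonerba \cite{Bu} has recently produced Belyi maps with bounded ramification. Source morphisms with $g=0$ are the Hurwitz correspondences of complex dynamics (see \cite{Ra}).

The proof of Theorem~\ref{thm:A} starts from the well-known description of deformations of a curve by regluing a formal disc, due to Schiffer and, in algebraic form, to Kontsevich \cite{Ko} and Beilinson and Schechtman \cite{BS}. The main step is a separation of variables: every deformation can be presented as a family of simple covers in which each branch point moves linearly in a single parameter. A polynomial then merges all the branch points that depend on the same parameter. For Theorem~\ref{thm:B} we push a dominant map into the boundary of the moduli space, which is built from products. The use of varieties that are not dominated by products is suggested by Serre's example and by \cite{Sch}.

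The paper is organized as follows. Section~\ref{2} collects what we need about the moduli spaces. In Section~\ref{3} we separate the variables of a deformation. Theorem~\ref{thm:A} and some consequences are proved in Section~\ref{4}, and Theorem~\ref{thm:B} in Section~\ref{5}.

\begin{rem}
All schemes and stacks are over $k=\overline{\nq}$. Varieties are irreducible, and $Y$ \emph{dominates} $X$ if there is a dominant rational map from $Y$ to $X$. Every pair $(g,n)$ satisfies $2g-2+n>0$.
\end{rem}

\begin{nota}
The set of branch values of a nonconstant map $f$ from a curve to $\np^1$ is denoted $\Br(f)$. A \emph{Belyi map} is one with $\Br(f)\subseteq\{0,1,\infty\}$.
\end{nota}

\section{The moduli spaces}\label{2}

\subsection{Source morphisms}

Recall from \cite[\S2]{JKK} that $\Mb^G_{g,n}$ classifies admissible $G$-covers $E$, possibly disconnected, of stable $n$-pointed curves of genus $g$, together with a point $\widetilde p_i\in E$ above each marked point. It is a smooth Deligne-Mumford stack, and the forgetful morphism $\st:\Mb^G_{g,n}\to\Mb_{g,n}$ is proper, flat and quasi-finite. We write $\M^G_{g,n}$ for the preimage of $\M_{g,n}$, over which $\st$ is \'etale.

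\begin{df}
Let $\cy$ be a connected component of $\M^G_{0,m}$ and $H$ a subgroup of $G$. Choose $a_i\in\{1,\dots,m\}$ and $\gamma_i\in G$ for $i=1,\dots,n$. Suppose that, for the covers $E$ in $\cy$, the curve $E/H$ is connected of genus $g$ and the images $p_i\in E/H$ of the points $\widetilde p_{a_i}\gamma_i$ are distinct. The morphism
\[
\varphi:\cy\to\M_{g,n},\qquad E\mapsto (E/H;p_1,\dots,p_n),
\]
is called a \emph{source morphism}.
\end{df}

\begin{df}
Let $\cc\to S$ be a smooth, proper family of connected curves, and let $y_1,\dots,y_m$ be disjoint sections of $\np^1_S$. A finite $S$-morphism $F:\cc\to\np^1_S$ is \emph{equiramified along $y$} if it is \'etale away from these sections and, \'etale locally at each point above $y_a$, has the form $u=w^e$. Here $u$ is an equation of $y_a$, $w$ is a relative coordinate, and $e\geq1$. A section of $\cc$ is \emph{special} if it is locally given by $w=0$ at such a point.
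\end{df}

\begin{lm}\label{lm:source}
Let $S$ be a smooth variety, let $F:\cc\to\np^1_S$ be equiramified along $y_1,\dots,y_m$ with $m\geq3$, and let $p_1,\dots,p_n$ be disjoint special sections. There are a connected finite \'etale cover $S'\to S$, a source morphism $\varphi:\cy\to\M_{g,n}$ and a morphism $\iota:S'\to\cy$ such that $\st\circ\iota$ classifies $y$ and $\varphi\circ\iota$ classifies $(\cc;p_1,\dots,p_n)$.
\end{lm}

\begin{proof}
Let $D=\deg F$, $G=S_D$ and $H=S_{D-1}$. Away from the $y_a$, the orderings of the fibers of $F$ form a principal $G$-bundle. Let $E$ be the normalization of $\np^1_S$ in it. The local form of $F$ shows that $E$ is a family of admissible $G$-covers, and $E/H=\cc$. The reduced preimages of the $y_a$ in $E$ are finite \'etale over $S$; choose a connected $S'$ which splits them. Over $S'$ each $p_i$ lifts to $E$, and the sections above $y_a$ are the $G$-translates of one section $\widetilde p_a$. This gives a morphism $S'\to\M^G_{0,m}$, and we let $\cy$ be the component containing its image.
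\end{proof}

\subsection{Simple covers}

Fix $D\geq3$ and put $m=n+2g-2+2D$. Let $\ch=\ch_{g,n,D}$ be the moduli space of the following data: a smooth pointed curve $(C;p_1,\dots,p_n)$ of genus $g$, a simply branched map $F:C\to\np^1$ of degree $D$, and an ordering of $\Br(F)$. We require that the values $F(p_i)$ and the branch values be $m$ distinct points $x_1,\dots,x_m$ of $\na^1$. By \cite{Fu}, $\ch$ is a fine moduli scheme, and $(x_1,\dots,x_m)$ makes it finite \'etale over the space of $m$ distinct points of $\na^1$.

\begin{lm}\label{lm:irred}
The scheme $\ch$ is irreducible. For large $D$ it dominates $\M_{g,n}$.
\end{lm}

\begin{proof}
This is classical. By the theorem of Clebsch and Hurwitz (see \cite{Fu}), the braid group takes every tuple of monodromies to
\[
(12),\dots,(12),(13),(13),\dots,(1D),(1D).
\]
Adjacent entries of this tuple are equal or share one letter, so the cube of each standard braid generator fixes it. Its stabilizer therefore permutes the branch points arbitrarily, and ordering them preserves connectedness. Marking the points $p_i$ also does, since $C$ is connected. The last claim holds because a general function of large degree on a given pointed curve is simply branched and satisfies our conditions.
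\end{proof}

\subsection{Covers and their boundaries}

By a \emph{cover} of $\M_{g,n}$ we mean a connected scheme which is finite \'etale over it. The coarse space of a component of $\M^G_{0,m}$ is a cover of $\M_{0,m}$. Conversely, every cover of $\M_{0,m}$ is a quotient of one of these. This is the congruence subgroup property in genus zero \cite{DDH,As}.

\begin{lm}\label{lm:genuszero}
Every cover $Y$ of $\M_{g,n}$ is dominated by a cover of some $\M_{0,m}$.
\end{lm}

\begin{proof}
The locus $x_1=0$, $x_2=1$ in $\ch$ is finite \'etale over $\M_{0,m+1}$. It meets every orbit of the affine group, so for large $D$ one of its components $Y'$ dominates $\M_{g,n}$. Take a component of $Y'\times_{\M_{g,n}}Y$.
\end{proof}

For a cover $Y$ of $\M_{0,m}$, let $\overline Y$ be the normalization of $\Mb_{0,m}$ in $Y$. Note that $Y$ is affine and $\overline Y$ is projective.

\begin{lm}\label{lm:boundary}
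The variety $\overline Y$ is \'etale locally the quotient of a smooth variety by a finite group. Every irreducible component of $\overline Y-Y$ is dominated by a product $Y_1\times Y_2$, where $Y_i$ is a cover of $\M_{0,m_i}$ and $3\leq m_i<m$.
\end{lm}

\begin{proof}
The boundary of $\Mb_{0,m}$ has normal crossings, so the first claim follows from Abhyankar's lemma. By the same lemma, a component of $\overline Y-Y$ with its reduced structure is finite \'etale over the interior $\M_{0,m_1}\times\M_{0,m_2}$ of a boundary divisor, where $m_1+m_2=m+2$. Finally, an open subgroup of a product of two fundamental groups contains a product of open subgroups.
\end{proof}

\section{Deformations and flows}\label{3}

In this section and the next we fix $d,N\geq1$ and put
\[
R=k[t_1,\dots,t_d]/(t_1,\dots,t_d)^{N+1},
\]
with maximal ideal $\fm$. A subscript $R$ denotes the tensor product with $R$ over $k$. Let $(C;p_1,\dots,p_n)$ be a smooth pointed curve over $k$ with function field $K$, and let $\cc$ be a deformation of it, with its sections, over $R$.

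\subsection{Discs}

For a closed point $q\in C$, let $\co_q\cong k[[w]]$ be the completed local ring, $K_q$ its field of fractions, and $W_q=K_q\,\partial_w$ the Lie algebra of vector fields. The exponentials of elements of $\fm\otimes W_q$ form a nilpotent group $\Gamma_q$ of $R$-algebra automorphisms of $K_{q,R}$.

\begin{df}
A \emph{disc} at $q$ is a subring of $K_{q,R}$ of the form $\gamma(\co_{q,R})=R[[\gamma w]]$ with $\gamma\in\Gamma_q$. The disc $\co_{q,R}$ is called \emph{standard}.
\end{df}

\begin{lm}\label{lm:generate}
Every element of $\Gamma_q$ is a finite product of elements $\exp(t_jv)$ with $1\leq j\leq d$ and $v\in W_q$.
\end{lm}

\begin{proof}
These products form a subgroup $\Gamma'$. Filter $\Gamma_q$ by the subgroups $\Gamma^{(l)}=\exp(\fm^l\otimes W_q)$, so that $\Gamma^{(l)}/\Gamma^{(l+1)}=(\fm^l/\fm^{l+1})\otimes W_q$. It suffices to show that $\Gamma'\cap\Gamma^{(l)}$ maps onto this quotient for every $l$. This is clear for $l=1$. If an element of $\Gamma^{(l)}$ has class $\mu v'$, with $\mu$ a monomial, then its commutator with $\exp(t_jv)$ lies in $\Gamma^{(l+1)}$ and has class $\pm t_j\mu[v,v']$. The claim now follows by induction, because brackets span $W_q$. Indeed,
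\[
[\partial_w,a\,\partial_w]=a'\,\partial_w\qquad\text{and}\qquad[w\partial_w,w^{-1}\partial_w]=-2w^{-1}\partial_w.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:continuity}
Let $\Lambda$ be a disc at $q$, and let $t\in\fm$ and $v\in W_q$. Then $\exp(tv')\Lambda=\exp(tv)\Lambda$ for all $v'\in W_q$ which are $w$-adically close enough to $v$.
\end{lm}

\begin{proof}
Elements of $\Gamma_q$ are differential operators of order at most $N$ with coefficients in $K_{q,R}$. Hence every disc lies between $w^a\co_{q,R}$ and $w^{-a}\co_{q,R}$ for some $a$. The coefficients of the operator $\exp(tv')-\exp(tv)$ tend to zero as $v'$ tends to $v$. So for $v'$ close to $v$ this operator maps $\Lambda$ into the disc $\exp(tv)\Lambda$, and $\exp(tv')\Lambda\subseteq\exp(tv)\Lambda$. An inclusion of discs is an isomorphism modulo the nilpotent ideal $\fm$, and therefore an equality.
\end{proof}

\subsection{Trivializations}

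Let $\eta$ be the generic point of $C$, and let $W=\operatorname{Der}_k(K)$ be the space of rational vector fields. A \emph{trivialization} of $\cc$ is an $R$-algebra isomorphism $\theta:\co_{\cc,\eta}\to K_R$ which reduces to the identity. Any two differ by the exponential of an element of $\fm\otimes W$.

The deformation $\cc$ is trivial near each closed point $q$. Comparing $\theta$ with a local trivialization, we see that $\theta$ identifies the completed local ring of $\cc$ at $q$ with a disc $\Lambda_q(\theta)$. A rational function $h$ on $\cc$ is regular at $q$ if and only if $\theta(h)\in\Lambda_q(\theta)$. Clearly
\begin{equation}\label{eq:change}
\Lambda_q(\exp(u)\circ\theta)=\exp(u)\Lambda_q(\theta)\qquad\text{for }u\in\fm\otimes W.
\end{equation}
We call $\theta$ \emph{adapted} if at each $p_i$ its disc is standard and the marked section of $\cc$ is given by $w=0$.

\begin{df}
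A \emph{splitting} of $\cc$ consists of an adapted trivialization $\theta$, a finite set $Q\subset C-\{p_1,\dots,p_n\}$, and a map $j:Q\to\{1,\dots,d\}$ with the following properties. The disc $\Lambda_q(\theta)$ is standard for $q\notin Q$. For $q\in Q$ we have
\begin{equation}\label{eq:split}
\Lambda_q(\theta)=\exp(t_{j(q)}v_q)\,\co_{q,R}
\end{equation}
for some $v_q\in W_q$ with a simple pole.
\end{df}

\begin{prop}\label{prop:split}
Every deformation $\cc$ has a splitting. Given finitely many deformations, possibly of different curves, we may choose their splittings so that, for each $l\in\{1,\dots,d\}$, the sets $j^{-1}(l)$ are nonempty and of the same size.
\end{prop}

\begin{proof}
Choose an unmarked point $z\in C$. The smooth pointed curve $C-z$ is affine, so its deformations are trivial. Thus there is an adapted $\theta$ whose discs are standard away from $z$. By Lemma~\ref{lm:generate},
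\begin{equation}\label{eq:word}
\Lambda_z(\theta)=\exp(t_{j_r}v_r)\cdots\exp(t_{j_1}v_1)\,\co_{z,R}
\end{equation}
for some $v_1,\dots,v_r\in W_z$. We move these factors away from $z$, one at a time.

Suppose that $\theta$ is adapted, satisfies (\ref{eq:word}) with $r\geq1$, satisfies (\ref{eq:split}) on a finite set $Q$ of unmarked points other than $z$, and has standard discs elsewhere. Initially $Q$ is empty. By Riemann-Roch there is a $v\in W$ such that
\begin{enumerate}
\item $v$ is as close as we like to $v_r$ at $z$, and to $0$ at each point of $Q$;
\item $v$ vanishes at each $p_i$;
\item all poles of $v$ other than $z$ are simple.
\end{enumerate}
Indeed, it suffices to allow poles along a reduced divisor of large degree which avoids $z$, $Q$ and the $p_i$.

Put $\theta'=\exp(-t_{j_r}v)\circ\theta$, and apply (\ref{eq:change}) and Lemma~\ref{lm:continuity}. At $z$, the leftmost factor of (\ref{eq:word}) is cancelled. At the points of $Q$, the discs do not change. At the other points where $v$ is regular the discs remain standard, and $\theta'$ is adapted because $v$ vanishes at the $p_i$. At a pole $q\neq z$ of $v$, the standard disc is replaced by $\exp(-t_{j_r}v)\co_{q,R}$, which has the form (\ref{eq:split}). So $\theta'$ satisfies our hypotheses with a larger $Q$ and with $r-1$ in place of $r$. After $r$ steps we have a splitting.

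For the second claim, fix $l$. For every large $s$ there is a $v\in W$ which is close to $0$ on $Q$, vanishes at the $p_i$, and has exactly $s$ poles, all simple. Replacing $\theta$ by $\exp(t_lv)\circ\theta$ adds $s$ points to $j^{-1}(l)$ and changes nothing else. We do this for $l=1,\dots,d$ in turn.
\end{proof}

\section{Interpolation by genus-zero $G$-covers}\label{4}

The cover in Theorem~\ref{thm:A} will be a composite $\beta\circ\Phi\circ F$ of a simple cover $F$, a polynomial $\Phi$, and a Belyi map $\beta$. We construct them in this order. Throughout, we fix morphisms $\xi_1,\dots,\xi_r:\spec R\to\M_{g,n}$.

\subsection{From flows to branch points}

\begin{prop}\label{prop:linear}
For large $D$ there are lifts $h_i:\spec R\to\ch_{g,n,D}$ of the $\xi_i$, generators $s_1,\dots,s_d$ of $\fm$, and a surjection $\nu:\{1,\dots,m\}\to\{1,\dots,d\}$ such that
\begin{equation}\label{eq:linear}
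x_a(h_i)=c_{ia}+\lambda_{ia}\,s_{\nu(a)}\qquad\text{for all $i$ and $a$.}
\end{equation}
Here the $\lambda_{ia}\in k$ are nonzero, and the $c_{ia}\in k$ are pairwise distinct.
\end{prop}

\begin{proof}
Choose splittings as in Proposition~\ref{prop:split}, and consider one of the deformations $\cc$. For $q\in Q$ write $v_q=b(w)\partial_w$ and put $f_q=c_q+\int_0^w dw/b$, where the $c_q\in k$ are distinct constants. Since $b$ has a simple pole, $f_q-c_q$ vanishes to order exactly two, and $v_q=d/df_q$. If $f\in K$ agrees with $f_q$ to high enough order at each $q\in Q$, then $d/df$ is close to $v_q$. By Lemma~\ref{lm:continuity}, we then have
\begin{equation}\label{eq:flowf}
\Lambda_q(\theta)=\exp\Bigl(t_{j(q)}\frac{d}{df}\Bigr)\co_{q,R}\qquad\text{for }q\in Q.
\end{equation}

Let $P$ be a reduced divisor of degree $D$ which avoids $Q$ and the $p_i$. The sections of $\co_C(P)$ with the required jets on $Q$ form an affine space. For large $D$, it maps onto the sections of $\co_C(P)$ over any subscheme of length at most four disjoint from $Q$. The usual dimension count now shows that a general such $f$ has polar divisor $P$, is simply branched, and takes distinct values outside $\Br(f)$ at the $p_i$.

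Consider the rational function $\theta^{-1}(f)$ on $\cc$. Away from $Q$ the discs are standard, so it has the same local form as $f$, with constant coefficients. At $q\in Q$, choose $w$ with $f=c_q+w^2$, and let $\gamma$ be the automorphism in (\ref{eq:flowf}). Then $\gamma(f)=f+t_{j(q)}$, so
\[
f-(c_q-t_{j(q)})=(\gamma w)^2\qquad\text{in }\Lambda_q(\theta)=R[[\gamma w]].
\]
Thus $\theta^{-1}(f)$ is a family of simple covers $\cc\to\np^1_R$. Its branch value at $q\in Q$ is $c_q-t_{j(q)}$. Its other branch values, and its values at the marked sections, are constant.

Now put $F=\theta^{-1}(f)-t_1$, and let $s_1=t_1$ and $s_l=t_1+t_l$ for $l\geq2$. Up to an additive constant, the branch value of $F$ at $q\in Q$ is $-s_{j(q)}$ if $j(q)\geq2$, and $-2s_1$ if $j(q)=1$. Each remaining branch value or marked value is $-s_1$, up to a constant.

We do this for every $\xi_i$, with the same $D$. The sizes of the sets $j^{-1}(l)$ do not depend on $i$, so we can order the branch values to obtain (\ref{eq:linear}) with a single surjection $\nu$. Adding a suitable constant to each $F$ makes all the $c_{ia}$ distinct.
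\end{proof}

\subsection{Merging the branch points}

Choose pairwise distinct rational numbers $y_{il}$, for $1\leq i\leq r$ and $1\leq l\leq d$. For a nonconstant polynomial $\Phi$, define
\[
V_\Phi=\bigl\{(h,y)\in\ch\times(\na^1-\Br(\Phi))^d\ :\ \Phi(x_a(h))=y_{\nu(a)}\text{ for all }a\bigr\}.
\]
Since $\ch$ is \'etale over $\na^m$, the projection $V_\Phi\to\na^d$ is \'etale.

\begin{prop}\label{prop:merge}
There is a polynomial $\Phi\in k[x]$ such that $V_\Phi$ is irreducible and contains the $R$-points
\begin{equation}\label{eq:points}
(h_i;\ y_{i1}+s_1,\dots,y_{id}+s_d),\qquad i=1,\dots,r.
\end{equation}
\end{prop}

\begin{proof}
Let $\Sigma=\{c_{ia}\}$, and let $L=(N+1)|\Sigma|+2m$. Let $A$ be the affine space of polynomials of degree at most $L$ which satisfy
\[
\Phi(x)\equiv y_{i\nu(a)}+\frac{x-c_{ia}}{\lambda_{ia}}\pmod{(x-c_{ia})^{N+1}}\qquad\text{for all $i$ and $a$.}
\]
By Hermite interpolation, members of $A$ take arbitrary values on any subscheme of $\na^1-\Sigma$ of length at most $2m$. In particular, at each $x\notin\Sigma$ the conditions $\Phi(x)=y_{il}$ and $\Phi'(x)=0$ have codimension two. As $\Phi'$ does not vanish on $\Sigma$, no $y_{il}$ is a branch value of a general $\Phi\in A$. By (\ref{eq:linear}), $V_\Phi$ then contains the points (\ref{eq:points}).

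It remains to prove that the general $V_\Phi$ is irreducible. Let $U\subset\ch\times\ch$ be the open set of pairs $(h,h')$ for which the $2m$ values $x_a(h)$, $x_a(h')$ are distinct and not in $\Sigma$. Let $I\subset A\times U$ be defined by the equations
\[
\Phi(x_a(h))=\Phi(x_b(h))\quad\text{and}\quad\Phi(x_a(h'))=\Phi(x_b(h'))\qquad\text{whenever }\nu(a)=\nu(b).
\]
Then $I$ is a bundle of affine spaces over $U$, so it is irreducible by Lemma~\ref{lm:irred}.

Let $V$ be the scheme $V_\Phi$ for the generic point $\Phi$ of $A$. It is smooth and nonempty over the function field of $A$. No $x_a$ is constant on a geometric component of $V$, because $\Phi(x_a)=y_{\nu(a)}$ is not. Hence the preimage of $U$ is dense in $V\times V$. Since $\nu$ is surjective, $y$ is determined by $h$, and this preimage is an open subscheme of the generic fiber of $I\to A$. So $V\times V$ is irreducible. It follows that $V$ is geometrically irreducible, and the same then holds for $V_\Phi$ for all $\Phi$ in a dense open subset of $A$.
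\end{proof}

\subsection{A separating Belyi map}

The next lemma, without the injectivity, is a case of results of Mochizuki \cite{Mo} and of Scherr and Zieve \cite{SZ}. We need the injectivity, so we give a proof. It follows Belyi's arguments \cite{Be,Be2}, with one free parameter added at each step.

\begin{lm}\label{lm:belyi}
Let $B\subset\np^1(k)$ and $T\subset\np^1(\nq)$ be disjoint finite sets. There is a Belyi map $\beta\in\nq(x)$ which maps $B$ into $\{0,1,\infty\}$ and maps $T$ injectively into $\np^1-\{0,1,\infty\}$.
\end{lm}

\begin{proof}
We may assume that $B$ is stable under the Galois group of $\nq$. Suppose that $\psi\in\nq(x)$ is injective on $T$ and that $\psi(T)$ is disjoint from $B'=\psi(B)\cup\Br(\psi)$. Then it suffices to prove the lemma for $B'$ and $\psi(T)$. In particular we may always assume $\infty\notin B\cup T$.

We first reduce to $B\subset\nq$, by induction on the number of irrational points of $B$. Let $P$ be the monic minimal polynomial of such a point, of degree $e\geq2$. For $c\in\nq$ outside $B\cup T$, put
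\[
\psi_c(x)=P(x)/(x-c)^e.
\]
This map sends the $e$ roots of $P$ to $0$. It is totally ramified above $\infty$, and so has at most $e-1$ other branch values. Hence $B'$ has fewer irrational points than $B$.

Let $x\in T$, so that $P(x)\neq0$. For $x'\neq x$ in $B\cup T$, the equation $P(x)(x'-c)^e=P(x')(x-c)^e$ fails at $c=x$. So $\psi_c(x)=\psi_c(x')$ for only finitely many $c$. Suppose that $\psi_c(x)\in\Br(\psi_c)$ for infinitely many $c$. Then this holds for an indeterminate $c$, so $\psi_c(z)=\psi_c(x)$ for a critical point $z$ algebraic over $\nq(c)$. Here $z\neq\infty$, because $\psi_c(\infty)=1$. Taking logarithmic derivatives in $c$ gives $e/(z-c)=e/(x-c)$, whence $z=x$. But then $P'(x)/P(x)=e/(x-c)$, which is absurd. So all but finitely many $c$ will do for the induction step.

Now let $B=\{a_1,\dots,a_s\}\subset\nq$, enlarged if necessary so that $s\geq3$. For real $c\notin B$, let $\rho_i(c)$ be the residue at $a_i$ of
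\[
\omega_c=\frac{(x-c)^{s-2}\,dx}{\prod_i(x-a_i)}.
\]
These residues are nonzero and add up to zero. For rational $c$, choose an integer $M>0$ which clears their denominators, and put
\[
\beta_c(x)=\prod_i\Bigl(\frac{x-a_i}{c-a_i}\Bigr)^{M\rho_i(c)}.
\]
Then $d\log\beta_c=M\omega_c$ vanishes only at $c$, and $\beta_c(c)=1$. So $\beta_c$ is a Belyi map, and $\beta_c^{-1}\{0,\infty\}=B$. For $x\in T$ we have $\log|\beta_c(x)|=M\ell_x(c)$, where
\[
\ell_x(c)=\sum_i\rho_i(c)\log\Bigl|\frac{x-a_i}{c-a_i}\Bigr|.
\]
This is real-analytic in $c$ on a small open interval $J$ with endpoint $a_1$. It suffices to show that none of the functions $\ell_x$ and $\ell_x-\ell_{x'}$, for $x\neq x'$ in $T$, vanishes identically on $J$, since some rational $c\in J$ is then a zero of none of them.

The function $\ell_x$ is a nonzero multiple of $(c-a_1)^{s-2}\log|c-a_1|$ plus a function analytic at $a_1$, so it is not zero. Next, the polynomials $(x-c)^{s-2}$ for $c\in J$ span all polynomials of degree at most $s-2$. So the vectors $(\rho_i(c))_i$ span the hyperplane of vectors with sum zero. If $\ell_x=\ell_{x'}$ on $J$, it follows that $|(x-a_i)/(x'-a_i)|$ is independent of $i$. This is impossible for three distinct real numbers $a_i$.
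\end{proof}

\subsection{The interpolation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For large $N$, each of the $r$ local rings of $Z$ is a quotient of $R$. Since $\M_{g,n}$ is smooth, $\xi$ extends to $r$ copies of $\spec R$. So we may assume that $\xi$ is given by $\xi_1,\dots,\xi_r$ as above.

Take $\Phi$ from Proposition~\ref{prop:merge}, and take $\beta$ from Lemma~\ref{lm:belyi} with $B=\Br(\Phi)\cup\{\infty\}$ and $T=\{y_{il}\}$. Then $\beta\circ\Phi$ is a Belyi map. Let $S\subseteq V_\Phi$ be the open set where the $d+3$ values
\begin{equation}\label{eq:sections}
0,\ 1,\ \infty,\ \beta(y_1),\ \dots,\ \beta(y_d)
\end{equation}
are distinct. It is a smooth variety, and it contains the points (\ref{eq:points}).

Let $F:\cc\to\np^1_S$ be the family pulled back from $\ch$. The map $\beta\circ\Phi$ sends the section $x_a$ to $\beta(y_{\nu(a)})$, and it is \'etale above each $\beta(y_l)$. The map $F$ is \'etale above the preimage of $\{0,1,\infty\}$, which meets no $x_a$. Hence $\beta\circ\Phi\circ F$ is equiramified along the sections (\ref{eq:sections}), and the $p_i$ are special.

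Lemma~\ref{lm:source} gives a source morphism $\varphi:\cy\to\M_{g,n}$, with $\cy$ a component of $\M^G_{0,d+3}$, and a morphism $S'\to\cy$. As $S'\to S$ is finite \'etale, the points (\ref{eq:points}) lift to $S'$. This defines $\iota:Z\to\cy$ with $\varphi\circ\iota\cong\xi$.

On the $i$-th copy of $\spec R$, the morphism $\st\circ\iota$ has coordinates $\beta(y_{il}+s_l)$. Since $\beta$ is unramified and injective on $T$, and the $s_l$ generate $\fm$, the morphism $\st\circ\iota$ is a closed immersion.
\end{proof}

\begin{crl}
Let $V\subseteq\M_{g,n}$ be a subvariety of dimension $d\geq1$, and let $N\geq0$. For any finite set of smooth points of $V$, their $N$-th infinitesimal neighborhoods in $V$ all factor through one source morphism $\cy\to\M_{g,n}$ with $\dim\cy=d$. Any finite set of points of $\M_{g,n}(k)$ lies in the image of a single component of some $\M^G_{0,4}$.
\end{crl}

\begin{proof}
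Both statements are special cases of Theorem~\ref{thm:A}.
\end{proof}

Although $\cy$ is smooth, the fibers of source morphisms can be arbitrarily nonreduced.

\begin{crl}
Every finite local $k$-scheme is a connected component of a fiber of the morphism $Y\to\M_{0,n}$ induced by some source morphism, where $Y$ is the coarse space of $\cy$.
\end{crl}

\begin{proof}
Write the scheme as $\spec k[[t_1,\dots,t_d]]/I$, where $I=(u_1,\dots,u_s)$ contains $(t_1,\dots,t_d)^N$. Put $n=s+3$, and let $\xi:\spec R\to\M_{0,n}$ be given by $(u_1,\dots,u_s)$ in local coordinates at some point. Theorem~\ref{thm:A} gives a morphism $Y\to\M_{0,n}$ whose components $u'_i$, in suitable formal coordinates, are congruent to the $u_i$ modulo $(t_1,\dots,t_d)^{N+1}$. This ideal lies in $(t_1,\dots,t_d)I$, so the $u_i'$ generate $I$ by Nakayama's lemma.
\end{proof}

\section{Domination by covers of moduli spaces}\label{5}

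\subsection{Varieties with ample cotangent bundle}

Let $X$ be a smooth, projective variety with $\Omega_X$ ample. For every nonconstant morphism $f$ from a smooth, projective curve $\Gamma$ to $X$, the bundle $f^*\Omega_X$ is ample, so
\begin{equation}\label{eq:rigid}
H^0(\Gamma,f^*T_X)=0.
\end{equation}
In particular, $X$ contains no rational curves.

\begin{lm}\label{lm:extend}
Let $Y$ be a normal variety which is \'etale locally the quotient of a smooth variety by a finite group. Every rational map from $Y$ to $X$ is a morphism.
\end{lm}

\begin{proof}
A rational map from a smooth variety to a projective variety without rational curves is a morphism \cite[Cor.~1.5]{KM}. The question is \'etale local on $Y$, so let $Y'\to Y$ be finite and surjective with $Y'$ smooth. The closure of the graph in $Y\times X$ is the image of $Y'$. It is therefore finite and birational over the normal variety $Y$, and so isomorphic to it.
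\end{proof}

\begin{lm}\label{lm:product}
Let $A$ and $B$ be projective varieties. Every morphism $f:A\times B\to X$ factors through one of the projections.
\end{lm}

\begin{proof}
Suppose that $f(\cdot,b_0)$ is not constant for some $b_0\in B$, and let $a\in A$. Choose a smooth, projective curve $\Gamma\to A$ whose image contains $a$ and on which $f(\cdot,b_0)$ is not constant. The degree of $f$ on $\Gamma\times\{b\}$ is independent of $b$, so $f$ is nonconstant on all these curves. A tangent vector at a smooth point $b$ of $B$ gives a section of $f^*T_X$ on $\Gamma\times\{b\}$, which vanishes by (\ref{eq:rigid}). Hence $f(a,\cdot)$ is constant.
\end{proof}

The following construction is a variant of one due to Bogomolov (see \cite{De}).

\begin{lm}\label{lm:ample}
Every variety $X_0$ of dimension $d\geq1$ is dominated by a smooth, projective variety $X$ of dimension $d$ with ample cotangent bundle.
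\end{lm}

\begin{proof}
We may assume that $X_0$ is smooth and projective. By \cite{De}, the intersection of $2d$ general, sufficiently ample hypersurfaces in an abelian variety of dimension $4d$ has ample cotangent bundle. Ampleness is an open condition, so there is such a variety $X_1$ over $k$, of dimension $2d$.

Let $X\subset X_0\times X_1$ be the intersection of $2d$ general very ample divisors. It is smooth and irreducible of dimension $d$. It meets every fiber $\{x\}\times X_1$, so it maps onto $X_0$. The tangent directions killed by the projection to $X_1$ form a variety of dimension $4d-1$, and containing one of them imposes two conditions on each of the $2d$ divisors. So $X$ contains none, and $X\to X_1$ is finite and unramified. Thus $\Omega_X$ is a quotient of the pullback of an ample bundle by a finite morphism, and is ample.
\end{proof}

\subsection{Descent to the boundary}

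\begin{proof}[Proof of Theorem~\ref{thm:B}]
We begin with part~(\ref{B1}). By Lemma~\ref{lm:genuszero}, $X$ is dominated by a cover $Y$ of some $\M_{0,m}$. Choose $m$ as small as possible. By Lemmas~\ref{lm:boundary} and~\ref{lm:extend}, we have a surjective morphism $f:\overline Y\to X$.

Suppose that $m-3>d$. Then every fiber of $f$ is projective of positive dimension, so it is not contained in the affine variety $Y$. Hence some irreducible component of $\overline Y-Y$ maps onto $X$. By Lemma~\ref{lm:boundary}, $X$ is dominated by a product $Y_1\times Y_2$ of covers of spaces $\M_{0,m_i}$ with $m_i<m$. By Lemma~\ref{lm:extend}, this map extends to $\overline Y_1\times\overline Y_2$, and by Lemma~\ref{lm:product} it factors through a projection. So $Y_1$ or $Y_2$ dominates $X$, contrary to the choice of $m$.

Therefore $m=d+3$. By the congruence subgroup property in genus zero, we may replace $Y$ by the coarse space of a component of some $\M^G_{0,d+3}$. Then $\overline Y$ is the coarse space of the corresponding component of the smooth stack $\Mb^G_{0,d+3}$, which proves part~(\ref{B1}).

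In part~(\ref{B2}), one implication is clear. For the other, let $X_0$ be any $d$-fold and take $X$ as in Lemma~\ref{lm:ample}. By hypothesis, $X$ is dominated by a cover of some $\M_{g,n}$. By part~(\ref{B1}), $X$ is dominated by a component of some $\M^G_{0,d+3}$, and hence so is $X_0$.
\end{proof}

\begin{thebibliography}{DDH89}

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}. Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[As01]{As} M.~Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}. J. Pure Appl. Algebra \textbf{159} (2001), 123--147.

\bibitem[BS88]{BS} A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}. Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem[Be79]{Be} G.~V.~Belyi, \emph{Galois extensions of a maximal cyclotomic field}. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

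\bibitem[Be97]{Be2} G.~V.~Belyi, \emph{Another proof of three points theorem}. Max Planck Institute preprint 1997-46.

\bibitem[BH00]{BH} F.~Bogomolov and D.~Husem\"oller, \emph{Geometric properties of curves defined over number fields}. Max Planck Institute preprint 2000-1.

\bibitem[Br04]{Bra} V.~Braungardt, \emph{Covers of moduli surfaces}. Compositio Math. \textbf{140} (2004), 1033--1036.

\bibitem[Bu26]{Bu} F.~Buonerba, \emph{Belyi maps with bounded ramification and universal curves}. arXiv:2612.27302.

\bibitem[BB17]{BB} F.~Buonerba and F.~Bogomolov, \emph{Dominant classes of projective varieties}. arXiv:1701.08838.

\bibitem[Cos03]{Cos} K.~Costello, \emph{Higher-genus Gromov-Witten invariants as genus 0 invariants of symmetric products}. arXiv:math/0303387.

\bibitem[De05]{De} O.~Debarre, \emph{Varieties with ample cotangent bundle}. Compositio Math. \textbf{141} (2005), 1445--1459.

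\bibitem[DDH89]{DDH} S.~Diaz, R.~Donagi, and D.~Harbater, \emph{Every curve is a Hurwitz space}. Duke Math. J. \textbf{59} (1989), 737--746.

\bibitem[EV07]{EV} R.~Easton and R.~Vakil, \emph{Absolute Galois acts faithfully on the components of the moduli space of surfaces: a Belyi-type theorem in higher dimension}. Int. Math. Res. Not. (2007).

\bibitem[Fu69]{Fu} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}. Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem[Go08]{Go} G.~Gonz\'alez-Diez, \emph{Belyi's theorem for complex surfaces}. Amer. J. Math. \textbf{130} (2008), 59--74.

\bibitem[JKK05]{JKK} T.~Jarvis, R.~Kaufmann, and T.~Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}. Compositio Math. \textbf{141} (2005), 926--978.

\bibitem[Ke02]{Ke} K.~Kedlaya, \emph{\'Etale covers of affine spaces in positive characteristic}. arXiv:math/0207150.

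\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}. Cambridge Univ. Press, 1998.

\bibitem[Ko87]{Ko} M.~Kontsevich, \emph{The Virasoro algebra and Teichm\"uller spaces}. Funct. Anal. Appl. \textbf{21} (1987), 156--157.

\bibitem[Mo04]{Mo} S.~Mochizuki, \emph{Noncritical Belyi maps}. Math. J. Okayama Univ. \textbf{46} (2004), 105--113.

\bibitem[Pa02]{Pa} K.~Paranjape, \emph{A geometric characterization of arithmetic varieties}. Proc. Indian Acad. Sci. Math. Sci. \textbf{112} (2002), 383--391.

\bibitem[Ra15]{Ra} R.~Ramadas, \emph{Hurwitz correspondences on compactifications of $\mathcal{M}_{0,N}$}. arXiv:1510.07277.

\bibitem[SZ13]{SZ} Z.~Scherr and M.~Zieve, \emph{Separated Belyi maps}. arXiv:1310.2555.

\bibitem[Sch96]{Sch} C.~Schoen, \emph{Varieties dominated by product varieties}. Internat. J. Math. \textbf{7} (1996), 541--571.

\end{thebibliography}

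\end{document}
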